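\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Branching processes with interactions: a short proof of stability and coming down from infinity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez Casanova, Pardo and P\'erez proved that a subcritical cooperative branching process with interactions and no annihilation comes down from infinity and converges to equilibrium uniformly in its initial state. The generating function of the equilibrium is the fixation probability of the moment dual, a jump-diffusion on $[0,1]$.

We give a short proof of these results under the original hypotheses. Since $n\mapsto x^n$ is convex, all high powers of the dual are submartingales. Adding up the corresponding inequalities bounds one occupation integral of the dual, and the results follow from this bound. The argument uses no coupling, comparison theorem, recurrence criterion or ergodic theorem, and it treats all values of the parameters at once.
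\end{abstract}

\textbf{Keywords}: Branching processes with interactions, moment duality, fixation, uniform ergodicity, coming down from infinity.

\textbf{MSC}: Primary 60J80; Secondary 60J27, 60K35.

\section{Introduction and main results.}

In a classical branching process individuals ignore each other, and the population either dies out or grows without bound. Competition between pairs changes this picture. Lambert \cite{La} showed that the resulting logistic branching process can be started from infinity and that, in the absence of natural deaths, it has an equilibrium. With binary branching this chain also counts the lines of the ancestral selection graph of Krone and Neuhauser \cite{KN}, and it is dual to a Wright-Fisher diffusion with selection. Gonz\'alez Casanova, Pardo and P\'erez \cite{GPP} extended these facts to populations that also undergo cooperation and catastrophes.

The purpose of this note is to give a simpler proof of their main result, the description of the equilibrium through the dual (Theorem \ref{thm:main} below), and of the accompanying result on coming down from infinity (Theorem \ref{thm:cdi}). In order to rely on nothing from \cite{GPP}, we also prove the two theorems that precede them there. The four theorems carry the same numbers as in \cite{GPP}.

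We first describe the model. Write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and let $\overline{\N}=\N_0\cup\{\infty\}$ be the one-point compactification of $\N_0$. Fix nonnegative constants $d$ (death), $c$ (competition), $a$ (annihilation), $(\pi_i)_{i\in\N}$ (reproduction) and $(b_i)_{i\in\N}$ (cooperation), and a finite measure $\Lambda$ on $[0,1]$ (catastrophes). The \emph{branching process with interactions} $Z$ is the Markov chain on $\N_0$, sent to $\infty$ if it explodes, that jumps from $n$ to
\[
\left\{\begin{array}{ll}
n+i & \textrm{at rate } n\pi_i+n(n-1)b_i, \quad i\in\N,\\
n-1 & \textrm{at rate } nd+n(n-1)c,\\
n-2 & \textrm{at rate } n(n-1)a,\\
n-k+1 & \textrm{at rate } \binom{n}{k}\lambda_{n,k},\quad 2\le k\le n,
\end{array}\right.
\]
where $\lambda_{n,k}=\int_{[0,1]}z^{k-2}(1-z)^{n-k}\Lambda(\ud z)$. For $j\ne n$ we denote by $q_{n,j}$ the total rate from $n$ to $j$, and we put $QF(n)=\sum_{j\neq n}q_{n,j}(F(j)-F(n))$. The law of $Z$ started at $n$ is $\mathbf{P}_n$, and $p_t(n,\cdot)=\mathbf{P}_n(Z_t\in\cdot)$. As in \cite{GPP}, we assume throughout that
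\[
\mathbf{m}:=-d+\sum_{i\in\N}i\pi_i\qquad\textrm{and}\qquad \varsigma:=-c-2a+\sum_{i\in\N}ib_i
\]
are finite. The process is \emph{subcritical cooperative} if $\varsigma<0$. An atom of $\Lambda$ at $0$ has the same effect as adding $\Lambda(\{0\})/2$ to $c$, which only lowers $\varsigma$. We include it in $c$ and take $\Lambda(\{0\})=0$.

The quantity that drives our proofs is the mean rate of decrease of $Z$,
\begin{equation}\label{gamma}
\gamma_n:=\sum_{j\ne n}(n-j)q_{n,j}=-\varsigma\, n(n-1)-\mathbf{m}n+\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}.
\end{equation}
If $\varsigma<0$, then $\gamma_n$ grows at least quadratically, so there is $L\in\N$ such that
\begin{equation}\label{S}
\gamma_n>0\quad\textrm{for all } n\ge L\qquad\textrm{and}\qquad\sum_{n\ge L}\frac1{\gamma_n}<\infty.
\end{equation}
For a chain with catastrophes only, this is Schweinsberg's criterion \cite{Sc} for a $\Lambda$-coalescent to come down from infinity.

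The first result concerns explosion. Only its first part is needed later.

\begin{theorem}\label{thm:explosion}
If $\varsigma\le0$, then $Z$ does not explode. If $\varsigma>0$ and $\Lambda\equiv0$, then $Z$ explodes with positive probability from every state $n\ge2$.
\end{theorem}

We now introduce the dual, for $a=0$ and $\varsigma\le0$. For $x\in[0,1]$ set
\[
\mu(x)=d(1-x)+\sum_{i\in\N}\pi_i(x^{i+1}-x),\qquad \sigma^2(x)=2c(x-x^2)+2\sum_{i\in\N}b_i(x^{i+2}-x^2).
\]
Since $1-x^i\le i(1-x)$, we have $\sigma^2(x)\ge-2\varsigma x(1-x)\ge0$. Consider the equation
\begin{equation}\label{sde}
\ud X_t=\mu(X_t)\,\ud t+\sigma(X_t)\,\ud B_t+\int_{(0,1]^2}z\big(\ind_{\{u\le X_{t-}\}}-X_{t-}\big)\widetilde N(\ud t,\ud z,\ud u),
\end{equation}
where $B$ is a Brownian motion and $\widetilde N$ is an independent compensated Poisson random measure with intensity $\ud t\,z^{-2}\Lambda(\ud z)\,\ud u$. We write $\mathbb{P}_x$ for the law of $X$ started at $x$, and use the convention $0^0=1$.

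\begin{theorem}\label{thm:dual}
Let $a=0$ and $\varsigma\le0$. For $X_0\in[0,1]$, equation \eqref{sde} has a unique strong solution with values in $[0,1]$. It satisfies
\begin{equation}\label{duality}
\mathbb{E}_x[X_t^n]=\mathbf{E}_n[x^{Z_t}],\qquad x\in[0,1],\ n\in\N_0,\ t\ge0,
\end{equation}
and it is, in distribution, the only Markov process on $[0,1]$ with this property.
\end{theorem}

We come to the main result. Here $\|\cdot\|$ is the total variation norm.

\begin{theorem}\label{thm:main}
Let $a=0$ and $\varsigma<0$. For every $x\in[0,1]$, the limit $X_\infty=\lim_{t\to\infty}X_t$ exists and belongs to $\{0,1\}$, $\mathbb{P}_x$-almost surely. The process $Z$ has a stationary distribution $\nu$ such that
\[
\sum_{n\in\N_0}\nu(n)x^n=\mathbb{P}_x(X_\infty=1),\qquad x\in[0,1],
\]
and
\begin{equation}\label{uniform}
\lim_{t\to\infty}\,\sup_{n\in\N}\|p_t(n,\cdot)-\nu\|=0.
\end{equation}
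If $d=0$, then $\nu$ is carried by $\N$ and is the only stationary distribution on $\N$.
\end{theorem}

Theorem 3 of \cite{GPP} is the case $d=0$ and $\sum_i\pi_i>0$. The last result describes the process started from a very large population.

\begin{theorem}\label{thm:cdi}
Let $a=0$ and $\varsigma<0$. As $n\to\infty$, the laws $\mathbf{P}_n$ converge weakly on the Skorokhod space $D([0,\infty),\overline{\N})$ to a law $\mathbf{P}_\infty$, and $Z$ comes down from infinity: $\mathbf{P}_\infty(Z_t<\infty)=1$ for every $t>0$. Moreover $\mathbf{E}_\infty[\tau_1]<\infty$, where $\tau_1$ is the hitting time of $1$.
\end{theorem}

Let us compare the available proofs. In \cite{GPP}, the starting point is a Green function estimate for the dual with no drift and no jumps. It is turned into a hitting time bound for a chain with competition and cooperation only. Reproduction, catastrophes and death are then restored by successive couplings. The ergodic theorem for Markov chains completes the proof of Theorem \ref{thm:main}, while Theorem \ref{thm:cdi} also calls on a comparison theorem for stochastic equations and on a tightness criterion for monotone chains. Berzunza Ojeda and Pardo \cite{BP1} treat the case $\Lambda\equiv0$ through a random time change and integral tests for the dual diffusion. Their results allow $\mathbf{m}=\infty$, which ours do not, and in \cite{BP2} they find the speed of coming down from infinity under a further moment condition.

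A different route works on the chain itself. Xu, Hansen and Wiuf \cite{XHW} bound hitting times for chains with polynomial rates and bounded downward jumps by means of the Lyapunov function $1-(n+1)^{-1}$, following Menshikov and Petritis \cite{MP}. Their bound can be adapted to catastrophes. To reach Theorem \ref{thm:main} from it, one still needs an irreducibility argument, an ergodic theorem and a separate study of $X$.

Our proof replaces these steps by the single estimate
\[
\mathbb{E}_x\left[\int_0^\infty X_t^L\,\ind_{\{X_t<1\}}\,\ud t\right]\le\sum_{n>L}\frac{1-x^n}{\gamma_n},
\]
which is Lemma \ref{lem:key} below. It takes a few lines and uses only the martingales that already serve to prove the duality. It shows that $X$ either tends to $0$ or reaches $1$ in finite time. In both cases $X_t^n$ converges uniformly in $n$, and duality turns this into \eqref{uniform}. The right-hand side vanishes as $x\uparrow1$, and this gives coming down from infinity.

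Several ingredients are borrowed. The weights $1/\gamma_n$ come from Schweinsberg \cite{Sc}, who uses them on the chain and not on its dual. The link between fixation of $X$ in finite time and coming down from infinity is well known: see Bah and Pardoux \cite{BaP}, Cordero, Hummel and Schertzer \cite{CHS}, Foucart and Zhou \cite{FZ}, and \cite{GPP} itself. We claim no novelty for Sections \ref{sec:explosion} and \ref{sec:dual}. The former is a standard Lyapunov argument, as in \cite{MP,XHW}. The latter follows \cite{GPP} in constructing $X$ from the general existence theorem of Li and Pu \cite{LP} and in matching the two generators on monomials. The contribution of this note is Lemma \ref{lem:key} and its use in Sections \ref{sec:main} and \ref{sec:cdi}.

\section{Proofs}

Let $\zeta_k=\inf\{t\ge0:Z_t>k\}$, so that $\zeta=\lim_k\zeta_k$ is the explosion time. The chain stopped at $\zeta_k$ has bounded rates and integrable jumps, which justifies each use of Dynkin's formula below.

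\subsection{Proof of Theorem \ref{thm:explosion}}\label{sec:explosion}

\begin{proof}
Let $\varsigma\le0$. By \eqref{gamma}, the drift of $Z$ at $n$ is $-\gamma_n\le|\mathbf{m}|n$. Dynkin's formula and Gronwall's lemma give
\[
k\,\mathbf{P}_n(\zeta_k\le t)\le\mathbf{E}_n[Z_{t\wedge\zeta_k}]\le ne^{|\mathbf{m}|t}.
\]
Letting $k\to\infty$ shows that $\zeta=\infty$ almost surely.

Now let $\varsigma>0$ and $\Lambda\equiv0$, and put $W(n)=1/(n+1)$. Since
\[
W(n+i)-W(n)=-\frac{i}{(n+1)(n+1+i)},
\]
dominated convergence gives $QW(n)\to-\varsigma$ as $n\to\infty$. Choose $\ell\in\N$ with $QW(n)\le-\varsigma/2$ for $n>\ell$, and let $\tau=\inf\{t\ge0:Z_t\le\ell\}$. For $n>\ell$, Dynkin's formula yields
\[
W(\ell)\,\mathbf{P}_n(\tau\le t\wedge\zeta_k)+\frac{\varsigma}{2}\,\mathbf{E}_n[t\wedge\tau\wedge\zeta_k]\le W(n)<W(\ell).
\]
Letting $t,k\to\infty$, we find that $\tau\wedge\zeta<\infty$ almost surely and $\mathbf{P}_n(\tau<\zeta)<1$. Hence $\mathbf{P}_n(\zeta<\infty)>0$. As some $b_i$ is positive, the chain exceeds $\ell$ with positive probability from every state $n\ge2$.
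\end{proof}

\subsection{Moment duality and proof of Theorem \ref{thm:dual}}\label{sec:dual}

We use the following special case of Theorem 5.1 in Li and Pu \cite{LP}. Consider on $\R$ the equation
\[
\ud X_t=\mu(X_t)\,\ud t+\sigma(X_t)\,\ud B_t+\int g(X_{t-},v)\widetilde N(\ud t,\ud v),
\]
where $\widetilde N$ has intensity $\ud t\,\eta(\ud v)$ for a $\sigma$-finite measure $\eta$ on a Polish space. Suppose that $\mu$, $\sigma$ and $\int g(\cdot,v)^2\eta(\ud v)$ are bounded, that $x\mapsto x+g(x,v)$ is nondecreasing for every $v$, and that for some constant $K$ and all $x,y$,
\begin{equation}\label{lipu}
|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|^2+\int|g(x,v)-g(y,v)|^2\eta(\ud v)\le K|x-y|.
\end{equation}
Then the equation has a pathwise unique strong solution.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Take $v=(z,u)$, $\eta(\ud v)=z^{-2}\Lambda(\ud z)\ud u$ and $g(x,v)=z(\ind_{\{u\le x\}}-x)$ for $x\in[0,1]$. Extend $\mu$, $\sigma$ and $g$ to $\R$ by their values at the nearest point of $[0,1]$. The boundedness conditions are clear, and the monotonicity holds because $z\le1$. The functions $\mu$ and $\sigma^2$ are Lipschitz because $\mathbf{m}$ and $\varsigma$ are finite, and $|\sigma(x)-\sigma(y)|^2\le|\sigma^2(x)-\sigma^2(y)|$. For $x,y\in[0,1]$, the integral in \eqref{lipu} equals $\Lambda((0,1])(|x-y|-|x-y|^2)$. Thus there is a unique strong solution $X$, which is therefore Markov.

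Next, let $F(x)=\mathrm{dist}(x,[0,1])^3$. Jumps from $[0,1]$ land in $[0,1]$, and $\sigma$ and $g$ vanish outside this interval. It\^o's formula thus reduces to $F(X_t)=\int_0^t\mu(X_s)F'(X_s)\,\ud s$. The integrand is nonpositive, since $\mu(0)\ge0=\mu(1)$. Hence $X$ stays in $[0,1]$.

The generator of $X$ sends the function $x^n$ to
\[
G_n(x):=n\mu(x)x^{n-1}+\binom n2\sigma^2(x)x^{n-2}+\int_{(0,1]}\Big[x\big(z+(1-z)x\big)^n+(1-x)(1-z)^nx^n-x^n\Big]\frac{\Lambda(\ud z)}{z^2}.
\]
By the binomial theorem, the bracket equals $\sum_{k=2}^n\binom nkz^k(1-z)^{n-k}(x^{n-k+1}-x^n)$. Inserting the definitions of $\mu$ and $\sigma^2$, we obtain
\begin{equation}\label{G}
G_n(x)=\sum_{j\ne n}q_{n,j}(x^j-x^n).
\end{equation}
This function is bounded on $[0,1]$, so by It\^o's formula
\begin{equation}\label{mart}
X_t^n-\int_0^tG_n(X_s)\,\ud s,\quad t\ge0,\qquad\textrm{is a martingale.}
\end{equation}
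Taking expectations, we see that $w(t,n)=\mathbb{E}_x[X_t^n]$ is a bounded solution of $\partial_tw=Qw$ with $w(0,n)=x^n$. Dynkin's formula for $s\mapsto w(t-s,Z_s)$ gives
\[
w(t,n)=\mathbf{E}_n\big[w(t-t\wedge\zeta_k,Z_{t\wedge\zeta_k})\big].
\]
Since $\zeta_k\to\infty$ by Theorem \ref{thm:explosion}, identity \eqref{duality} follows. Finally, a law on $[0,1]$ is determined by its moments, so \eqref{duality} determines the transition kernels of the dual.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on $a=0$, $\varsigma<0$, and $L$ is as in \eqref{S}. Both remaining theorems rest on the following lemma.

\begin{lemma}\label{lem:key}
For every $x\in[0,1]$, the process $X^L$ is a submartingale under $\mathbb{P}_x$, and
\begin{equation}\label{key}
\mathbb{E}_x\left[\int_0^\infty X_t^L\,\ind_{\{X_t<1\}}\,\ud t\right]\le h(x):=\sum_{n>L}\frac{1-x^n}{\gamma_n}<\infty.
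\end{equation}
\end{lemma}

\begin{proof}
For $y\in[0,1]$ the sequence $(y^j)_{j\in\N_0}$ is convex, so it lies above the line through its terms of index $n-1$ and $n$:
\[
y^j-y^n\ge(n-j)(y^{n-1}-y^n),\qquad j\in\N_0,\ n\in\N.
\]
Multiply by $q_{n,j}$ and sum over $j\neq n$. By \eqref{gamma} and \eqref{G}, this gives $G_n(y)\ge\gamma_n(y^{n-1}-y^n)$. For $n\ge L$, it follows from \eqref{mart} that $X^n$ is a submartingale and, as $X^n\le1$, that
\[
\mathbb{E}_x\left[\int_0^\infty\big(X_t^{n-1}-X_t^n\big)\,\ud t\right]\le\frac{1-x^n}{\gamma_n}.
\]
Summing over $n>L$ gives \eqref{key}, because $\sum_{n>L}(y^{n-1}-y^n)=y^L\ind_{\{y<1\}}$.
\end{proof}

In particular $1-X^L$ is a nonnegative right-continuous supermartingale, so $X$ stays at $1$ once it gets there.

We also recall the continuity theorem for generating functions (Section XI.6 in Feller \cite{Fe}), combined with Scheff\'e's lemma. Suppose that the generating functions of probability measures $\nu_k$ on $\N_0$ converge pointwise on $[0,1)$ to a function $f$ with $f(1-)=1$. Then $f$ is the generating function of a probability measure $\nu$ on $\N_0$, and $\|\nu_k-\nu\|\to0$.

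\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounded submartingale $X^L$ converges, so $X_\infty$ exists almost surely. On a path that never visits $1$ and has $X_\infty>0$, the integral in \eqref{key} is infinite. Hence, almost surely,
\[
\textrm{either}\quad X_t\to0\qquad\textrm{or}\quad X_t=1\textrm{ for all large }t.
\]
In both cases $X_\infty\in\{0,1\}$ and $\sup_{n\in\N}|X_t^n-X_\infty|\to0$. Put $f(x)=\mathbb{P}_x(X_\infty=1)=\mathbb{E}_x[X_\infty]$. By \eqref{duality} and dominated convergence,
\[
\sup_{n\in\N}\big|\mathbf{E}_n[x^{Z_t}]-f(x)\big|\le\mathbb{E}_x\Big[\sup_{n\in\N}|X_t^n-X_\infty|\Big]\longrightarrow0\qquad\textrm{as }t\to\infty.
\]
The submartingale property also gives $f(x)=\mathbb{E}_x[X_\infty^L]\ge x^L$, so $f(1-)=f(1)=1$. By the continuity theorem, $f$ is the generating function of a probability measure $\nu$, and $\|p_{t_k}(n_k,\cdot)-\nu\|\to0$ for all sequences $t_k\to\infty$ and $n_k\in\N$. As the sequences are arbitrary, this is \eqref{uniform}.

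Letting $t\to\infty$ in $p_{t+s}(1,\cdot)=p_t(1,\cdot)p_s$ shows that $\nu$ is stationary. If $d=0$, the chain cannot leave $\N$, so $\nu(\N)=1$. Any stationary distribution $\nu'$ on $\N$ satisfies $\|\nu'-\nu\|=\|\nu'p_t-\nu\|\le\sup_{n\in\N}\|p_t(n,\cdot)-\nu\|$ for all $t$, and therefore equals $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cdi}}\label{sec:cdi}

To pass from marginals to paths we use a textbook fact on Feller processes (Theorems 19.15 and 19.25 in Kallenberg \cite{Ka}). Let $(p_t)$ be a Markov semigroup on a compact metric space. Suppose that, for every continuous $F$, each $p_tF$ is continuous and $p_tF\to F$ pointwise as $t\downarrow0$. Then from every starting point there is a c\`adl\`ag Markov process with this semigroup, and its law on the Skorokhod space depends continuously on the starting point.

\begin{proof}[Proof of Theorem \ref{thm:cdi}]
Fix $t>0$. Since $X^L$ is a submartingale and $1$ is absorbing, for $s\le t$ we have
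\[
x^L\le\mathbb{E}_x[X_s^L]\le\mathbb{P}_x(X_t=1)+\mathbb{E}_x\big[X_s^L\ind_{\{X_s<1\}}\big].
\]
Averaging over $s\in[0,t]$, and using \eqref{duality} and \eqref{key}, we get
\begin{equation}\label{entrance}
\lim_{n\to\infty}\mathbf{E}_n[x^{Z_t}]=\mathbb{P}_x(X_t=1)\ge x^L-\frac{h(x)}{t}.
\end{equation}
By \eqref{S} and dominated convergence, the right-hand side tends to $1$ as $x\uparrow1$. The continuity theorem now shows that $p_t(n,\cdot)$ converges in total variation, as $n\to\infty$, to a probability measure $p_t(\infty,\cdot)$ carried by $\N_0$.

Set $p_0(\infty,\cdot)=\delta_\infty$. The convergence just proved extends the Chapman-Kolmogorov equations to $\overline{\N}$ and shows that $p_t$ preserves continuous functions on $\overline{\N}$. Moreover $p_t(n,\cdot)\to\delta_n$ weakly as $t\downarrow0$. This is clear for finite $n$. For $n=\infty$ it holds because the generating function $\mathbb{P}_x(X_t=1)$ tends to $0$ for $x<1$, by right-continuity of $X$. The fact recalled above therefore gives $\mathbf{P}_n\to\mathbf{P}_\infty$ weakly, with $\mathbf{P}_\infty(Z_t<\infty)=p_t(\infty,\N_0)=1$ for $t>0$.

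It remains to bound $\mathbf{E}_\infty[\tau_1]$. Since $c>0$, we have $p_1(n,\{0,1\})>0$ for all $n\in\N_0$, so $\nu(\{0,1\})>0$ by stationarity. By \eqref{uniform}, there are $t_0,\epsilon>0$ such that $p_{t_0}(n,\{0,1\})\ge\epsilon$ for all $n\in\N$, and hence also for $n=\infty$. The Markov property at the multiples of $t_0$ shows that the hitting time of $\{0,1\}$ has mean at most $t_0/\epsilon$ under $\mathbf{P}_\infty$. This time is positive by right-continuity, and as $a=0$ the chain can enter $0$ only from $1$. It therefore equals $\tau_1$.
\end{proof}

\begin{remark}\rm
Beyond Theorem \ref{thm:dual}, the assumption $\varsigma<0$ was used only to obtain \eqref{S} and to let the chain move down from every state $n\ge2$. Theorems \ref{thm:main} and \ref{thm:cdi} thus remain true for $a=0$ and $\varsigma=0$, provided that $\sum_{n\ge2}1/\gamma_n^\Lambda<\infty$, where $\gamma_n^\Lambda$ is the last sum in \eqref{gamma}. Indeed,
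\[
\gamma_n^\Lambda=\int_{(0,1]}\big(nz-1+(1-z)^n\big)\frac{\Lambda(\ud z)}{z^2}
\]
is nondecreasing in $n$, so summability forces $n/\gamma_n^\Lambda\to0$. Hence $\gamma_n\sim\gamma_n^\Lambda$ and \eqref{S} holds, while the catastrophes provide the downward moves.
\end{remark}

\end{document}
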